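\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pt}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\BH}{\mathrm{BH}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\co}{\textit{co-}}
\newcommand{\Sig}{\Sigma^p_2}
\newcommand{\Pii}{\Pi^p_2}
\newcommand{\PNP}{\Pt^{\NP}}
\newcommand{\Ppar}{\Pt^{\NP}_{\parallel}}
\newcommand{\bit}{\{0,1\}}

\title{Upward Collapse of the Boolean Hierarchy\\ and Its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
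We study how far a collapse of the Boolean hierarchy over $\NP$ propagates.
We prove that if the $k$-th level is closed
under complement, then this level is all of $\PNP$.
In particular, if $j+1$ queries to SAT are no stronger than $j$ queries,
then polynomially many are no stronger either.
Buhrman and Fortnow had obtained this for $j=1$.
We then show that no relativizing argument carries the collapse up to $\Sig$.
For every $k\geq2$ there is an oracle relative to which the Boolean hierarchy
over $\NP$ collapses to level $k$, while level $k-1$ of the Boolean hierarchy
over $\Sig$ is not closed under complement.
Hence the level $k$ in the theorem of Chang and Kadin is the least that holds
relative to all oracles.
\end{abstract}

\section{Introduction}

The Boolean hierarchy is the counterpart in complexity theory of Hausdorff's
difference hierarchy, with $\NP$ sets in the role of open sets.
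Its $k$-th level $\D_k(\NP)$ consists of the iterated differences of $k$ sets
in $\NP$. The first two levels are $\NP$ and $\mathrm{DP}$.
If some level is closed under complement, then it contains all the others
(Cai et al.\ 1988), and one wants to know what else must collapse.

Kadin (1988) proved that the polynomial hierarchy $\PH$ collapses.
Chang and Kadin (1996) located the collapse at $\D_k(\Sig)$, the $k$-th level
of the Boolean hierarchy over $\Sig$.
Their bound was refined by Beigel, Chang and Ogiwara (1993), by Hemaspaandra,
Hemaspaandra and Hempel (1998), who also survey this line of work, and by
Reith and Wagner (2001).
Each of these bounds contains $\D_{k-1}(\Sig)$, and so lies far above the
classes mentioned in the hypothesis.

Much more is known when two queries to an $\NP$ oracle can be replaced by one.
Buhrman and Fortnow (1999) showed that polynomially many queries can then be
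replaced by one.
Fortnow, Pavan and Sengupta (2008) derived $\PH=\mathrm{S}^p_2$, and hence
$\Sig=\Pii$; see also Chang and Purini (2008).
These proofs exploit the fact that a computation with a single query decides
deterministically whether to act as an $\NP$ or as a $\mathrm{coNP}$
computation. This feature is absent already for $\mathrm{DP}$.
To the best of our knowledge, the following questions have remained open for
every $k\geq2$. Suppose that $\D_k(\NP)=\co\D_k(\NP)$.
\begin{enumerate}
\item[(A)] Does $\PNP$ collapse to the Boolean hierarchy?
\item[(B)] Does $\PH$ collapse to $\Sig$, or at least to a level below $k$
of the Boolean hierarchy over $\Sig$?
\end{enumerate}
The induction that collapses the Boolean hierarchy does not answer (A).
Each of its steps increases the running time by a polynomial, so it can
absorb only a constant number of queries.

We answer (A) positively, with no further assumption.
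We answer (B) negatively relative to an oracle.
The latter does not exclude a non-relativizing proof; an unrelativized
negative answer would imply $\Pt\neq\NP$.

Our arguments have an analogue in a theorem of Becher and Grigorieff (2015) on Scott spaces,
according to which hardness for a level of the difference hierarchy amounts
to the existence of an alternating decreasing chain of the right length.
For (A) we use that a collapse bounds the length of hard sequences, and we run
these sequences along the queries of a $\PNP$ computation.
For (B) we build an alternating decreasing chain whose elements are oracles.

Notation is fixed in \S\ref{s:prelim}.
In \S\ref{s:chains} we recall the role of alternating chains and the known
consequences of a collapse.
Question (A) is treated in \S\ref{s:up}, where Theorem~\ref{thm:up}
gives two conditions equivalent to a collapse at level $k$.
Question (B) is treated in \S\ref{s:versus}, whose main result is
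Theorem~\ref{thm:oracle}.

\section{Preliminaries}\label{s:prelim}

Strings are binary and logarithms are in base $2$.
Congruences, written $\equiv$, are modulo $2$.
We identify a language with its characteristic function.
Greek letters $\sigma,\tau$ denote finite sequences of strings.
We write $|\sigma|$ for the number of entries of $\sigma$, and $\sigma x$ for
$\sigma$ followed by the entry $x$.

\subsection{Difference Hierarchies and Bounded Queries}

Let $\mathcal C$ be $\NP$ or $\Sig$, and let $k\geq1$.
The {\it rank} of a string $w$ with respect to sets
$U_1\supseteq\dots\supseteq U_k$ is the number $\rho(w)$ of these sets that
contain $w$.
The class $\D_k(\mathcal C)$ consists of the sets
$\{w\mid \rho(w)\mbox{ is odd}\}$ with $U_1,\dots,U_k\in\mathcal C$.
Their complements form $\co\D_k(\mathcal C)$.
We put $\BH=\bigcup_k\D_k(\NP)$. Clearly $\BH\subseteq\PNP$.

We write $\Ppar$ for polynomial time with one round of parallel queries to
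$\NP$. The classes $\Pt^{\NP[j]}$ and $\Pt^{\NP[j]}_{\parallel}$ allow at most
$j$ adaptive, respectively parallel, queries.

\begin{fact}[K\"obler, Sch\"oning and Wagner 1987; Beigel 1991]\label{f:queries}
For all $j\geq1$,
\[
\Pt^{\NP[j]}_{\parallel}\subseteq\D_{j+1}(\NP)\subseteq\Pt^{\NP[j+1]}_{\parallel}
\qquad\mbox{and}\qquad
\Pt^{\NP[j]}=\Pt^{\NP[2^j-1]}_{\parallel}.
\]
\end{fact}

\subsection{The Complete Set $K$}\label{ss:K}

For an oracle $A$, let $K^A$ be the bounded halting problem for
nondeterministic machines with oracle $A$, and let $K=K^\emptyset$.
We use an encoding with the following standard properties.
\begin{enumerate}
\item Every $\NP^A$ set reduces to $K^A$ by a polynomial-time many-one
reduction that depends only on the machine, not on $A$.
\item Every instance can be padded in polynomial time to an equivalent instance
of any greater length.
\item The computations of an instance $x$ of length $m$ are coded by strings
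in $\bit^m$, which record the nondeterministic choices and the oracle answers.
Each computation asks at most $m$ queries, of length at most $m$.
We have $x\in K^A$ if and only if some accepting computation is
{\it valid for $A$}, that is, all its answers agree with $A$.
\end{enumerate}
A {\it level} is a power of $2$. By padding, we need only consider instances
whose length is a level.

\subsection{Random Restrictions}

A $p$-random restriction leaves each Boolean variable free with probability
$p$ and otherwise gives it a uniform value, independently for each variable.
We use the switching lemma in the following form.

\begin{fact}[H\aa stad 1986; see O'Donnell 2014, Chapter 4]\label{f:switch}
Let $f$ have a DNF of width at most $w$, and let $p\leq1/5$.
Except with probability at most $(5pw)^t$, a $p$-random restriction of $f$ has
a decision tree of depth at most $t$.
\end{fact}

\section{Alternating Chains and Known Collapses}\label{s:chains}

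\subsection{Alternating Chains}

A decreasing chain $(x_\beta)_{\beta\leq\alpha}$ in a continuous domain is
{\it $H$-alternating} if $x_\beta\in H$ exactly when $\beta$ and $\alpha$ have
different parities.
Becher and Grigorieff (2015) proved that, for countable $\alpha$, such a chain
exists if and only if $H$ is Wadge hard for the $\alpha$-th difference class
of the Scott domain of sets of natural numbers.
The rank with respect to open sets is monotone along a chain, so it cannot
change parity too often. For finite chains this is the following count.

\begin{fact}\label{f:chain}
If $0\leq\rho_0\leq\rho_1\leq\dots\leq\rho_r\leq r$ are integers, then
$\rho_e\equiv e$ for some $e\leq r$.
\end{fact}

\begin{proof}
Otherwise $\rho_0\geq1$ and the sequence increases strictly, so $\rho_r\geq r+1$.
\end{proof}

Ranks with respect to $\NP$ or $\Sig$ sets need not be monotone.
In \S\ref{s:up} a failure of monotonicity will serve as a certificate.
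In \S\ref{s:versus} we shall choose the chain so that no failure occurs.

\subsection{Known Consequences of a Collapse}

Our results are to be compared with the next two theorems.
The proof of the first one relativizes.

\begin{theorem}[Chang and Kadin 1996]\label{thm:CK}
If $\D_k(\NP)=\co\D_k(\NP)$ then $\PH=\D_k(\Sig)$.
\end{theorem}

\begin{theorem}[Buhrman and Fortnow 1999; Fortnow, Pavan and Sengupta 2008]
\label{thm:two}
Suppose $\Pt^{\NP[1]}=\Pt^{\NP[2]}$. Then
\begin{enumerate}
\item $\PNP=\Pt^{\NP[1]}$;
\item $\Sig=\Pii$.
\end{enumerate}
\end{theorem}

We shall see that item 1 extends to every number of queries.
Item 2 already fails, relative to an oracle, when three queries are replaced
by two.

\section{Upward Collapse and Alternating Decreasing Chains}\label{s:up}

\subsection{Ladders}

Take a $k$-tuple of members of $K$ and replace its entries, one at a time, by
non-members. The membership patterns form a decreasing chain with $k+1$
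elements, along which the parity of the number of members alternates.
If $\D_k(\NP)$ is closed under complement, there is a rank of the opposite
parity, and by Fact~\ref{f:chain} it cannot be monotone along this chain.
The next definition records what this yields.
It is an abstract form of the hard sequences of Kadin (1988) and
Chang and Kadin (1996).

\begin{definition}\label{def:ladder}
Fix $k\geq1$. A {\it sequence of level $m$} is a sequence of at most $k$
strings of length $m$. Let $B$ be a set of nonempty such sequences, of
arbitrary levels.
\begin{enumerate}
\item A sequence is {\it hard} (for $B$) if none of its entries is in $K$ and
none of its nonempty prefixes, itself included, is in $B$.
In particular, the empty sequence is hard.
\item The set $B$ is a {\it $k$-ladder} if $B\in\NP$ and the following hold at
every level.
\begin{itemize}
\item[(L1)] If $\sigma$ is hard and $\sigma x\in B$, then $x\notin K$.
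\item[(L2)] No sequence with $k$ entries is hard.
\end{itemize}
\end{enumerate}
\end{definition}

The following is immediate from the definition.

\begin{fact}\label{f:hard}
Let $B$ be a $k$-ladder.
\begin{enumerate}
\item The set of sequences that are not hard is in $\NP$.
\item If $\sigma$ is hard, then $\sigma x$ is hard if and only if
$x\notin K$ and $\sigma x\notin B$.
\end{enumerate}
\end{fact}

A hard sequence with no hard extension turns non-membership in $K$ into an
$\NP$ property at its level. The earlier proofs search for such a sequence
among all strings of the level, and this takes a $\Sig$ oracle.
We only look at sequences made of queries of the computation to be simulated.
As in Buhrman and Fortnow (1999), we pass through $\Ppar$.

\begin{proposition}\label{p:adaptive}
If there is a $k$-ladder then $\PNP=\Ppar$.
\end{proposition}

\begin{proof}
Let $B$ be a $k$-ladder, $\mathcal M$ a polynomial-time machine with oracle $K$,
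and $w$ an input.
We may assume that, whatever answers it receives, $\mathcal M$ asks exactly $T$
queries, all of the same length $m$. Here $m$ is a level, and $T,m$ are
polynomially bounded and easily computed from $|w|$.
Let $q_1,\dots,q_T$ be the queries of the true computation.

Let $t_0=0$ and let $\sigma_0$ be empty. Given $t_j$ and $\sigma_j$, let
$t_{j+1}$ be the least $t>t_j$ such that $\sigma_jq_t$ is hard, and let
$\sigma_{j+1}=\sigma_jq_{t_{j+1}}$.
If there is no such $t$, put $t_{j+1}=T+1$ and $j^*=j$, and stop.
By (L2), $j^*<k$.

Let $P\subseteq\{1,\dots,T\}$ with $|P|<k$.
Call a list of answers to an initial segment of the queries of $\mathcal M$
{\it $P$-certified} if, in the run that it determines,
\begin{itemize}
\item every query whose position is in $P$ is answered no;
\item every query answered yes is in $K$;
\item every query $x$ answered no at a position outside $P$ satisfies
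$\sigma x\in B$, where $\sigma$ lists the earlier queries at positions in $P$.
\end{itemize}
Let $V(w,P,t)$ say that there is a $P$-certified list of $t$ answers.
Let $V'(w,P)$ say that there is one with $T$ answers on which $\mathcal M$
accepts. Both are $\NP$ predicates.

Now let $P=\{t_1,\dots,t_j\}$ with $j\leq j^*$.
Every $P$-certified list consists of true answers.
Indeed, suppose that the answers before position $t$ are true, so that the
$t$-th query is $q_t$. A yes is true by the second condition.
If $t\in P$, then $q_t$ is an entry of a hard sequence, so no is true.
Any other no is true by (L1), because the sequence $\sigma$ in the third
condition is one of the hard sequences $\sigma_0,\dots,\sigma_j$.

Conversely, consider the true answer at a position $t\notin P$, and let $i\leq j$
be greatest with $t_i<t$. By Fact~\ref{f:hard}, this answer meets its condition
if and only if $\sigma_iq_t$ is not hard.
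This is so for all $t<t_{j+1}$ outside $P$, and it fails for $t=t_{j+1}$ if
$j<j^*$. Hence, for $t\leq T$,
\[
V(w,P,t)\ \Leftrightarrow\ t<t_{j+1}.
\]
Moreover, if $j=j^*$ then $V'(w,P)$ holds if and only if $\mathcal M$ accepts $w$.

Ask in parallel all the questions $V(w,P,t)$ and $V'(w,P)$.
There are $O(T^k)$ of them.
From the answers read off $t_1,t_2,\dots$ in turn, until the value $T+1$
appears, and then read off the output of $\mathcal M$.
\end{proof}

\begin{proposition}\label{p:parallel}
If there is a $k$-ladder then $\Ppar\subseteq\D_k(\NP)$.
\end{proposition}

\begin{proof}
Let $B$ be a $k$-ladder and let $\mathcal M$ decide $X$ with parallel queries to
$K$. On input $w$, let $Q$ be its set of queries, padded to a common level.
Let $j(w)$ be the greatest number of entries of a hard sequence over $Q$,
and let $s(w)=k-1-j(w)$. By (L2), $0\leq s(w)\leq k-1$.

Prefixes of hard sequences are hard. So, for $0\leq\ell\leq k$, we have
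$s(w)\geq\ell$ if and only if no sequence in $Q^{k-\ell}$ is hard.
This is a conjunction of polynomially many $\NP$ conditions, hence an $\NP$
condition.

For $i<k$ and $e\in\bit$, let $V_{i,e}(w)$ say that there are answers to the
queries in $Q$ on which $\mathcal M$ outputs $e$, such that every query answered
yes is in $K$ and every query $x$ answered no satisfies
\begin{equation}\label{eq:no}
\mbox{for all $\sigma\in Q^i$, either $\sigma$ is not hard or $\sigma x\in B$.}
\end{equation}
This is again an $\NP$ predicate.

Let $i=j(w)$ and $x\in Q$. If \eqref{eq:no} holds then $x\notin K$, by (L1)
applied to a hard $\sigma\in Q^i$.
Suppose conversely that $x\notin K$, and let $\sigma\in Q^i$ be hard.
By the maximality of $i$, $\sigma x$ is not hard, so $\sigma x\in B$ by
Fact~\ref{f:hard}.
Thus \eqref{eq:no} is equivalent to $x\notin K$, and $V_{j(w),e}(w)$ holds if
and only if $X(w)=e$.

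For $1\leq\ell\leq k$ define the $\NP$ set
\[
U_\ell=\{w\mid s(w)\geq\ell\}\ \cup\
\{w\mid s(w)\geq\ell-1\mbox{ and }V_{k-\ell,\ \ell\bmod2}(w)\}.
\]
These sets decrease with $\ell$.
We have $w\in U_\ell$ if $\ell\leq s(w)$, and $w\notin U_\ell$ if $\ell>s(w)+1$.
For $\ell=s(w)+1$ we have $k-\ell=j(w)$, so $w\in U_\ell$ if and only if
$X(w)\equiv\ell$.
Therefore the rank of $w$ is whichever of $s(w)$ and $s(w)+1$ is congruent to
$X(w)$. This shows that $X\in\D_k(\NP)$.
\end{proof}

\subsection{The Collapse Reaches $\PNP$}

We can now state the first main result.

\begin{theorem}\label{thm:up}
For every $k\geq1$, conditions $(i)$ to $(iii)$ below are equivalent.
This also holds relative to any oracle.
\begin{enumerate}
\item[$(i)$] $\D_k(\NP)=\co\D_k(\NP)$.
\item[$(ii)$] There is a $k$-ladder.
\item[$(iii)$] $\D_k(\NP)=\PNP$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$. This is Kadin's easy--hard argument.
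For a $k$-tuple $z$ of strings of the same length, let $c(z)$ be the number of
its entries in $K$. The set of $z$ with $c(z)$ odd is in $\D_k(\NP)$, and by
$(i)$ so is its complement.
So there is a rank $\rho$, with respect to $k$ sets in $\NP$, such that
$\rho(z)\not\equiv c(z)$ for all $z$.

A {\it completion} of a sequence $\sigma$ of level $m$ is a $k$-tuple
$\sigma\tau$ where the entries of $\tau$ are members of $K$ of length $m$.
Let $B$ be the set of nonempty $\sigma$ having a completion of rank greater
than $k-|\sigma|$. Then $B\in\NP$.

Let $\sigma$ be hard, with $j$ entries, and let $z$ be a completion of $\sigma$.
Then $\rho(z)\leq k-j$: this is trivial if $j=0$, and otherwise it follows from
$\sigma\notin B$. Since $c(z)=k-j$, parity gives
\begin{equation}\label{eq:drop}
\rho(z)\leq k-j-1 .
\end{equation}
If $j=k$ then $\sigma$ is its own completion and \eqref{eq:drop} is absurd.
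This proves (L2).
If $x\in K$ then every completion of $\sigma x$ is a completion of $\sigma$,
so $\sigma x\notin B$ by \eqref{eq:drop}. This proves (L1).

$(ii)\Rightarrow(iii)$. Apply Propositions~\ref{p:adaptive} and~\ref{p:parallel}.

$(iii)\Rightarrow(i)$. The class $\PNP$ is closed under complement.

All these arguments remain valid with $K^A$ and $\NP^A$ in place of $K$ and $\NP$.
\end{proof}

The case $j=1$ of the first item below is item 1 of Theorem~\ref{thm:two}.

\begin{corollary}\label{cor:queries}
Let $j\geq1$.
\begin{enumerate}
\item If $\Pt^{\NP[j]}=\Pt^{\NP[j+1]}$ then $\Pt^{\NP[j]}=\PNP$.
\item If $\Pt^{\NP[j]}_{\parallel}=\Pt^{\NP[j+1]}_{\parallel}$ then
$\Pt^{\NP[j]}_{\parallel}=\PNP$.
\item The Boolean hierarchy is infinite if and only if $\BH\neq\PNP$.
In particular, it is infinite if $\Ppar\neq\PNP$.
\end{enumerate}
\end{corollary}

\begin{proof}
Under the hypothesis of item 2, Fact~\ref{f:queries} gives
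$\D_{j+1}(\NP)=\Pt^{\NP[j]}_{\parallel}$. This class is closed under complement,
so Theorem~\ref{thm:up} applies.
Item 1 follows from item 2 for $2^j-1$ parallel queries.
For item 3, if $\BH=\D_k(\NP)$ then this level is closed under complement and so
equals $\PNP$. Conversely, if $\BH=\PNP$ then some level contains a many-one
complete set for $\PNP$, and hence contains $\BH$.
The last assertion follows from $\BH\subseteq\Ppar$.
\end{proof}

\section{Collapse over $\NP$ Versus Collapse over $\Sig$}\label{s:versus}

Throughout this section we fix $k\geq2$ and put $r=k-1$.
We write a $k$-ladder into an oracle, while keeping hard a $\Sig$ problem about
that oracle. The problem is to detect empty rows in a table, as in Baker and
Selman (1979). Combining coding with random restrictions goes back to Ko (1989).
The difficulty here is that the ladder certifies negative facts about the
oracle, including facts about the ladder itself, and these certificates must
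not betray an empty row.

\subsection{Rows and Certificates}

Our oracles contain strings of two kinds, under a fixed efficient encoding that
keeps all of them distinct.

\begin{definition}\label{def:strings}
Let $n\geq2$ and $m$ be levels.
\begin{enumerate}
\item A {\it row of size $n$} is a string $i\in\bit^n$.
A {\it row string of size $n$} is a string $\langle i,a\rangle$, of length
greater than $n$, where $i\in\bit^n$ and $a\in\bit^{\log^2n}$.
Row $i$ is {\it empty in $A$} if $A$ contains no string $\langle i,a\rangle$.
\item A {\it certificate of level $m$} is a string $\langle\sigma,J,z\rangle$,
of length greater than $m$, where $\sigma$ is a nonempty sequence of level $m$,
$J$ is a set of at most $r$ strings of length at most $m$, and $z\in\bit^{9km}$.
\item $B^A$ is the set of $\sigma$ such that $A$ contains some certificate
$\langle\sigma,J,z\rangle$.
The oracle $A$ is {\it correct at level $m$} if $B^A$ and $K^A$ satisfy (L1)
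and (L2) at level $m$.
\end{enumerate}
\end{definition}

We have $B^A\in\NP^A$. So if $A$ is correct at all levels, then $B^A$ is a
$k$-ladder relative to $A$.

\begin{remark}\label{rk:trivial}
Correctness at level $m$ depends only on the strings of length at most $m$ and
on the certificates of level $m$.
If $A$ has no certificate of level $m$, it becomes correct at that level when we
add $\langle(x),\emptyset,0^{9km}\rangle$ for every $x\notin K^A$ of length $m$.
Indeed, only the empty sequence is then hard.
We call this {\it trivial coding}.
\end{remark}

\subsection{A Decreasing Family of Oracles}

\begin{proposition}\label{p:family}
Let $c\geq1$ be an integer, let $n$ be a level that is large enough in terms of
$k$ and $c$, and let $N=n^c$.
Let $A_0$ be a finite oracle with no row string of size $n$ and no certificate
of level $n$ or more.
Then there are a number $d$, a set $L$ of more than $r^2d+r$ rows of size $n$,
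and oracles $A_I$, for $I\subseteq L$ with $|I|\leq r$, such that the following
hold.
\begin{enumerate}
\item $A_I$ is obtained from $A_0$ by adding row strings of size $n$ and
certificates of levels in $[n,N]$.
Its empty rows of size $n$ are those in $I$.
If $I\subseteq I'$ then $A_I\supseteq A_{I'}$.
\item $A_I$ is correct at all levels in $[n,N]$.
\item For every $I$ and every $x$ of length $N$ there is a set $S$ of at most
$d$ rows such that $K^{A_{I'}}(x)=K^{A_I}(x)$ whenever $I'\supseteq I$ and
$I'\setminus I$ is disjoint from $S$.
\end{enumerate}
\end{proposition}

The proof takes up this subsection.
Let $m_1=n<m_2<\dots<m_s=N$ be the levels in $[n,N]$, so that $s=O(\log n)$.
Put
\[
b=\log^2n,\qquad M=2^b,\qquad \Gamma=9k^3(M+1)^{k+1},\qquad d=\Gamma^s,\qquad
p=\frac1{10Nbd}.
\]
For large $n$ we have $N<M<2^n$, and both $d$ and $1/p$ are $2^{O(\log^3n)}$.

Let $R=\bit^n$. A {\it configuration} is a map $v:R\to\bit^b\cup\{\bot\}$.
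We write $E(v)$ for the set of rows with value $\bot$, and call these rows empty.
A {\it tree} is a decision tree that reads values of rows of a configuration.
Its depth is the greatest number of rows read on a branch.

\paragraph{Random choices.}
We make the following independent choices.
\begin{itemize}
\item A uniform map $u:R\to\bit^b$.
\item For each $j=1,\dots,s$, a marking in which each of the $b$ bit positions
of each row is marked independently with probability $p$.
\item For each $j=1,\dots,s$, a uniform function $h_j$ with values in
$\bit^{9km_j}$. Its arguments are the triples $(\sigma,J,\pi)$, where $\sigma$
is a sequence of level $m_j$, $J\subseteq R$, and $\pi$ is a partial map from
$R$ to $\bit^b$.
\end{itemize}
Let $L_0=R$, and let $L_j$ be the set of rows of $L_{j-1}$ all of whose
positions are marked in the $j$-th marking.
Let $\mathcal V_j$ be the set of configurations that agree with $u$ outside
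$L_j$ and have at most $r$ empty rows.
Then $\mathcal V_0\supseteq\dots\supseteq\mathcal V_s$.

By induction on $j$ we define oracles $W_j(v)$ for $v\in\mathcal V_j$.
For every string $w$, a tree of depth at most $\Gamma^j$ will decide on
$\mathcal V_j$ whether $w\in W_j(v)$.
These objects will depend only on the first $j$ markings, on $h_1,\dots,h_j$,
and on the values of $u$ outside $L_j$. We start with
\[
W_0(v)=A_0\cup\{\langle i,v(i)\rangle\mid v(i)\neq\bot\}.
\]
Now let $1\leq j\leq s$ and write $m=m_j$.

\paragraph{Trees for the instances of length $m$.}
Let $x\in\bit^m$, let $\delta$ be a string of length at most $m$, and let
$I\subseteq L_{j-1}$ with $|I|\leq r$.
For $v\in\mathcal V_{j-1}$ with $E(v)=I$, let $f_{x,I,\delta}(v)$ say that $x$
has an accepting computation, valid for $W_{j-1}(v)$, whose code extends $\delta$.
This is a Boolean function of the bits of the rows in $L_{j-1}\setminus I$.
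It has a DNF of width at most $m\Gamma^{j-1}b\leq Nbd$: a term specifies a
computation and, for each of its queries, a branch of the tree for that query
which gives the recorded answer.

Condition on the choices on which $W_{j-1}$ depends.
The $j$-th marking, together with the values of $u$ at the unmarked positions,
is then a $p$-random restriction of the bits of the rows in $L_{j-1}$.
There are at most $2^m\cdot2^{m+1}\cdot2^{2rn}\leq2^{3km}$ functions
$f_{x,I,\delta}$.
By Fact~\ref{f:switch}, except with probability $2^{3km}2^{-4km}\leq2^{-n}$,
all their restrictions have decision trees of depth at most $4km$.
Otherwise we declare a {\it switching failure} and stop.

For $I\subseteq L_j$ with $|I|\leq r$, define a tree $T_{x,I}$ for the
configurations $v\in\mathcal V_j$ with $E(v)=I$.
It reads only rows in $L_j\setminus I$, the other values being known.
It evaluates $f_{x,I,\delta}$ for the empty string $\delta$, and answers no if
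the value is false.
Otherwise it finds a valid accepting computation, bit by bit, with $m$ further
evaluations. It then runs the trees for all queries of that computation, and
answers yes. For $v\in\mathcal V_j$ with $E(v)=I$ we thus have:
\begin{itemize}
\item[(T1)] if $T_{x,I}$ answers no on $v$, then $x\notin K^{W_{j-1}(v)}$;
\item[(T2)] if it answers yes, then $x\in K^{W_{j-1}(v')}$ for every
$v'\in\mathcal V_j$ that agrees with $v$ on $I$ and on the rows read.
\end{itemize}

We combine these into a single tree $T_x$. It starts with $I=\emptyset$ and runs
$T_{x,I}$. Whenever it reads an empty row, it adds that row to $I$ and starts
again. We shall only use runs that meet at most $r$ empty rows.
The depth of $T_x$ is at most
\[
k\bigl((m+1)4km+m\Gamma^{j-1}\bigr)\ \leq\ 9k^2M^2\Gamma^{j-1}.
\]

\paragraph{Certificates of level $m$.}
Let $\sigma$ be a nonempty sequence of level $m$, let $J\subseteq L_j$ with
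$|J|<|\sigma|$, and let $v\in\mathcal V_j$.
The {\it test $(\sigma,J)$ on $v$} goes, in a fixed order, through all entries
$x$ of $\sigma$ and all maps $\alpha:J\to\bit^b\cup\{\bot\}$.
For each of them it runs $T_x$ on $v$, with the values on $J$ replaced by
$\alpha$. The test {\it aborts} as soon as an empty row outside $J$ is read.
It {\it succeeds} if it does not abort and if the run for the last entry of
$\sigma$, with $\alpha$ constantly $\bot$, answers no.
In that case, let $\pi$ be the restriction of $v$ to the rows outside $J$ that
were read. We call $\pi$ the {\it trace} of the test.

Let $W_j(v)$ consist of $W_{j-1}(v)$ and of the certificates
\[
\langle\sigma,\,J,\,h_j(\sigma,J,\pi)\rangle
\]
for all tests $(\sigma,J)$ that succeed on $v$, where $\pi$ is the trace.
A test is a tree of depth at most
$k(M+1)^r\cdot9k^2M^2\Gamma^{j-1}\leq\Gamma^j$.
This completes the induction step.
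Note that the test $(\sigma,J)$ never reads the values of $v$ on $J$.

\paragraph{Fixing the choices.}
Call a configuration {\it near} if it differs from $u$ in at most $r$ rows.
There are at most $(2^n(M+1))^r\leq2^{2km}$ near configurations.
A {\it collision at step $j$} occurs if some test $(\sigma,J)$ of level $m=m_j$
succeeds on two near configurations in $\mathcal V_j$, with different traces but
the same value of $h_j$.
There are at most $2^{2km}$ choices for $\sigma$, and as many for $J$.
The function $h_j$ is independent of $u$ and of the tests of level $m$.
So a collision has probability at most $2^{8km}2^{-9km}\leq2^{-n}$.

The rows belong to $L_s$ independently, each with probability
$p^{bs}=2^{-O(\log^6n)}$. By Chebyshev's inequality, $|L_s|\geq2^{n/2}>r^2d+r$
with probability tending to $1$.
For large $n$ we can therefore fix the choices so that this inequality holds and
there is no switching failure and no collision.

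Put $L=L_s$ and $W=W_s$. For $I\subseteq L$ with $|I|\leq r$, let $u_I$ be $u$
with the rows in $I$ made empty, and let
\[
A_I=W(u_I).
\]

The first lemma says that filling empty rows at random is unlikely to affect any
given query.

\begin{lemma}\label{l:hide}
Let $F\subseteq I$, and let $v$ be obtained from $u_I$ by giving the rows in $F$
independent uniform values in $\bit^b$.
For every string $w$, the probability that $W(v)$ and $A_I$ differ at $w$ is at
most $1/M$.
\end{lemma}

\begin{proof}
This is clear unless $w$ is a certificate $\langle\sigma,J,z\rangle$ where
$(\sigma,J)$ is one of our tests.
If the test reads no row of $F\setminus J$ on $u_I$, then it runs identically on
$v$, and the two oracles agree at $w$.

Otherwise it reads some $i\in F\setminus J$ on $u_I$ and aborts there, so
$w\notin A_I$. On $v$ the test runs in the same way up to that point, and so it
also reads $i$. Every possible $v$ is near.
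Since there is no collision, all $v$ with $w\in W(v)$ give the same trace, and
hence have the same value at $i$. That value has probability $1/M$.
\end{proof}

It follows that the trees $T_x$ are right even when they miss some empty rows.

\begin{lemma}\label{l:right}
Let the length of $x$ be a level in $[n,N]$.
Then $T_x$ answers yes on $u_I$ if and only if $x\in K^{A_I}$.
\end{lemma}

\begin{proof}
Let $|x|=m_j$. For $v\in\mathcal V_s$, the oracles $W(v)$ and $W_{j-1}(v)$ agree
on all strings that $x$ can query.
On $u_I$, the tree $T_x$ ends with a run of some $T_{x,I_0}$, $I_0\subseteq I$,
that reads no empty row.
Let $v$ be obtained from $u_I$ by filling the rows in $I\setminus I_0$ at random.
Then $E(v)=I_0$, and $T_{x,I_0}$ has this same run on every such $v$.

If the answer is yes, then $x\in K^{A_I}$ by (T2).
If it is no, then $x\notin K^{W(v)}$ for every such $v$, by (T1).
Suppose that $x$ nevertheless had an accepting computation valid for $A_I$.
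By Lemma~\ref{l:hide}, this computation would be valid for $W(v)$ with
probability at least $1-N/M>0$, a contradiction.
\end{proof}

The bound $|J|<|\sigma|$ was imposed for the sake of the next lemma.

\begin{lemma}\label{l:correct}
$A_I$ is correct at every level in $[n,N]$.
\end{lemma}

\begin{proof}
All tests in this proof are on $u_I$.
If $J\subseteq I$, then replacing the values on $J$ by $\bot$ does not change
$u_I$. So Lemma~\ref{l:right} gives:
\begin{itemize}
\item[$(*)$] if $J\subseteq I$ and the test $(\sigma,J)$ does not abort, then it
succeeds if and only if the last entry of $\sigma$ is not in $K^{A_I}$.
\end{itemize}

(L2). Let $\sigma$ have $k$ entries, none of them in $K^{A_I}$.
As $|I|\leq r<k$, the test $(\sigma,I)$ is defined.
It does not abort, since no row outside $I$ is empty. By $(*)$ it succeeds.
Hence $\sigma\in B^{A_I}$, and $\sigma$ is not hard.

(L1). Let $\sigma$ be hard and $\sigma x\in B^{A_I}$.
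Then some test $(\sigma x,J)$ succeeds, where $|J|\leq|\sigma|$.
By $(*)$, it suffices to show that $J\subseteq I$.

Suppose not, and let $J'=J\cap I$. Then $|J'|<|\sigma|$, so $\sigma$ is nonempty
and the test $(\sigma,J')$ is defined.
Each of its runs is also a run of the test $(\sigma x,J)$: extend $\alpha$ from
$J'$ to $J$ by the values of $u_I$.
So none of its runs reads an empty row outside $J$.
The rows in $J\setminus J'$ are not empty.
Therefore the test $(\sigma,J')$ does not abort.
The last entry of $\sigma$ is not in $K^{A_I}$, so the test succeeds by $(*)$.
Thus $\sigma\in B^{A_I}$, although $\sigma$ is hard. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:family}]
1. Only the inclusion needs an argument. Let $I\subseteq I'$.
A test $(\sigma,J)$ that succeeds on $u_{I'}$ reads no row of $I'\setminus J$,
so it succeeds on $u_I$ with the same trace.

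2. This is Lemma~\ref{l:correct}.

3. Let $S$ be the set of rows that $T_x$ reads on $u_I$. Then $|S|\leq d$.
If $I'\supseteq I$ and $I'\setminus I$ avoids $S$, then $T_x$ has the same run on
$u_{I'}$. Apply Lemma~\ref{l:right} to $I$ and to $I'$.
\end{proof}

\subsection{Alternating Decreasing Chains of Oracles}

Here is the second main result.

\begin{theorem}\label{thm:oracle}
For every $k\geq2$ there is an oracle relative to which
\[
\D_k(\NP)=\co\D_k(\NP)=\PNP
\qquad\mbox{and}\qquad
\D_{k-1}(\Sig)\neq\co\D_{k-1}(\Sig).
\]
\end{theorem}

\begin{proof}
For a level $n\geq2$, let $e^A(n)$ be the minimum of $r$ and the number of rows
of size $n$ that are empty in $A$.
Let $Z^A$ be the set of $1^n$ such that $n\geq2$ is a level and $e^A(n)$ is odd.
For each $\ell\leq r$ the condition $e^A(n)\geq\ell$ is $\Sig$ relative to $A$.
So $Z^A\in\D_r(\Sig)$ relative to $A$.
We build $A$, correct at all levels, so that the complement of $Z^A$ is not in
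this class. By Theorem~\ref{thm:up}, this proves the statement.

Enumerate the $r$-tuples $(U_1,\dots,U_r)$ of $\Sig$ oracle predicates.
Each predicate has the form
\[
w\in U_\ell^A\ \Leftrightarrow\
\exists y\in\bit^{q_\ell(|w|)}\ \ g_\ell(w,y)\notin K^A,
\]
where $q_\ell$ is a polynomial and $g_\ell$ is computable in polynomial time
without an oracle. We treat one tuple at each stage.

At the start of a stage we have a number $N'$ and a finite oracle that is correct
at all levels up to $N'$. It contains no certificate of higher level and no row
string of greater size. Initially $N'=0$ and the oracle is empty.
Choose $c$ such that all values $g_\ell(1^n,y)$ have length at most $n^c$ for
large $n$. Choose a large level $n>N'$ and pad these values to length $N=n^c$.
Apply trivial coding, in increasing order, to the levels strictly between $N'$
and $n$, and call the result $A_0$.
Take $d$, $L$ and the oracles $A_I$ from Proposition~\ref{p:family}.

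We define sets $\emptyset=I_0\subset I_1\subset\dots\subset I_r\subseteq L$ with
$|I_e|=e$. Suppose that $I_e$ is defined and $e<r$.
For each $\ell$ with $1^n\in U_\ell^{A_{I_e}}$, choose a witness $y$.
Then {\it reserve} the rows in the set $S$ that item 3 of
Proposition~\ref{p:family} gives for $I_e$ and $g_\ell(1^n,y)$.
At most $r^2d$ rows are reserved during the stage.
So we can obtain $I_{e+1}$ by adding to $I_e$ a new row of $L$ that is not
reserved.

We get a decreasing chain
\[
A_{I_0}\supseteq A_{I_1}\supseteq\dots\supseteq A_{I_r}
\]
along which membership of $1^n$ in $Z$ alternates.
Let $\rho_e$ be the number of $\ell$ with $1^n\in U_\ell^{A_{I_e}}$.
The witnesses chosen for $A_{I_e}$ remain witnesses for $A_{I_{e+1}}$, so
$0\leq\rho_0\leq\dots\leq\rho_r\leq r$.
By Fact~\ref{f:chain} there is $e$ with $\rho_e\equiv e$.
We end the stage with the oracle $A_{I_e}$ and with $N$ as the new value of $N'$.
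This oracle is correct at all levels up to $N$, by Remark~\ref{rk:trivial} and
item 2 of Proposition~\ref{p:family}.

Let $A$ be the union of the oracles obtained at all stages.
After the stage just described, we only add certificates of level greater than
$N$ and row strings of size greater than $N$. All of them are longer than $N$.
So correctness up to level $N$, the value $e^A(n)=e$, and the membership of $1^n$
in each $U_\ell$ are preserved.
Hence $A$ is correct at all levels, and $1^n\in Z^A$ if and only if $1^n$ lies
in an odd number of the sets $U^A_\ell$.
Thus no tuple defines the complement of $Z^A$.
\end{proof}

\begin{corollary}\label{cor:optimal}
\leavevmode
\begin{enumerate}
\item For every $k\geq2$ there is an oracle relative to which the Boolean
hierarchies over $\NP$ and over $\Sig$ both have exactly $k$ levels, and
$\BH=\PNP\neq\Sig$.
In particular, the level $k$ in Theorem~\ref{thm:CK} cannot be lowered, and
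$\PNP$ cannot be replaced by $\Sig$ in Theorem~\ref{thm:up}, by a proof that
relativizes.
\item There is an oracle relative to which $\Pt^{\NP[2]}_{\parallel}=\PNP$ and
$\Sig\neq\Pii$.
\end{enumerate}
\end{corollary}

\begin{proof}
1. Work relative to the oracle of Theorem~\ref{thm:oracle}.
By Theorem~\ref{thm:CK}, $\PH=\D_k(\Sig)$, whereas $\D_{k-1}(\Sig)$ is not closed
under complement.
By Theorem~\ref{thm:CK} for $k-1$, neither is $\D_{k-1}(\NP)$.
If we had $\Sig=\Pii$, then $\D_{k-1}(\Sig)$ would equal $\Sig$ and would be closed
under complement. So $\Sig\neq\Pii$, and hence $\PNP\neq\Sig$.

2. Take $k=2$, and use $\D_2(\NP)\subseteq\Pt^{\NP[2]}_{\parallel}$.
\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Baker, T. and Selman, A. (1979) A second step toward the polynomial hierarchy.
{\it Theoretical Computer Science} 8, 177--187.

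Becher, V. and Grigorieff, S. (2015) Wadge hardness in Scott spaces and its
effectivization. {\it Mathematical Structures in Computer Science} 25, 1520--1545.

Beigel, R. (1991) Bounded queries to SAT and the Boolean hierarchy.
{\it Theoretical Computer Science} 84, 199--223.

Beigel, R., Chang, R. and Ogiwara, M. (1993) A relationship between difference
hierarchies and relativized polynomial hierarchies.
{\it Mathematical Systems Theory} 26, 293--310.

Buhrman, H. and Fortnow, L. (1999) Two queries.
{\it Journal of Computer and System Sciences} 59, 182--194.

Cai, J.-Y., Gundermann, T., Hartmanis, J., Hemachandra, L., Sewelson, V.,
Wagner, K. and Wechsung, G. (1988) The Boolean hierarchy I: structural properties.
{\it SIAM Journal on Computing} 17, 1232--1252.

Chang, R. and Kadin, J. (1996) The Boolean hierarchy and the polynomial hierarchy:
a closer connection. {\it SIAM Journal on Computing} 25, 340--354.

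Chang, R. and Purini, S. (2008) Amplifying $\mathrm{ZPP}^{\mathrm{SAT}[1]}$ and the
two queries problem. {\it Proceedings of the 23rd IEEE Conference on Computational
Complexity}, 41--52.

Fortnow, L., Pavan, A. and Sengupta, S. (2008) Proving SAT does not have small
circuits with an application to the two queries problem.
{\it Journal of Computer and System Sciences} 74, 358--363.

H\aa stad, J. (1986) Almost optimal lower bounds for small depth circuits.
{\it Proceedings of the 18th ACM Symposium on Theory of Computing}, 6--20.

Hemaspaandra, E., Hemaspaandra, L. and Hempel, H. (1998) What's up with downward
collapse: using the easy-hard technique to link Boolean and polynomial hierarchy
collapses. {\it SIGACT News} 29(3), 10--22.

Kadin, J. (1988) The polynomial time hierarchy collapses if the Boolean hierarchy
collapses. {\it SIAM Journal on Computing} 17, 1263--1282. Erratum: 20 (1991), 404.

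Ko, K.-I. (1989) Relativized polynomial time hierarchies having exactly $k$ levels.
{\it SIAM Journal on Computing} 18, 392--408.

K\"obler, J., Sch\"oning, U. and Wagner, K. (1987) The difference and truth-table
hierarchies for NP. {\it RAIRO Theoretical Informatics and Applications} 21, 419--435.

O'Donnell, R. (2014) {\it Analysis of Boolean Functions}. Cambridge University Press.

Reith, S. and Wagner, K. (2001) On Boolean lowness and Boolean highness.
{\it Theoretical Computer Science} 261, 305--321.

\endgroup

\end{document}
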